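\documentclass[onecolumn]{IEEEtran}
\usepackage{algorithm,algpseudocode}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\sX{{\mathscr X}}
\newcommand\cP{{\mathscr P}}
\newcommand\E{{\mathbb E}}
\newcommand\one{{\mathbf 1}}

\begin{document}
\title{Construction of polar codes with optimal rate loss\\ at every block length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polar codes over a $q$-ary alphabet are constructed by reducing the output alphabets of the subchannels to $\mu$ symbols after each of the $n=\log_2N$ recursion steps. The known estimates of the rate loss of this procedure add up the losses of the steps, and are at best of order $n\mu^{-2/(q-1)}$. We remove the factor $n$. For Ar{\i}kan's transform over any finite abelian group, and for the transforms of Mori--Tanaka and \c{S}a\c{s}o\u{g}lu, we give a degrading function for which $\mu\ge(C/\epsilon)^{(q-1)/2}$ guarantees a loss of at most $\epsilon\le1$ for every channel and every $N$. The constant $C$ is absolute, and the result is optimal apart from its value.

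We also prove that greedy mass merging, with no modification, loses $O_q(\mu^{-2/(q-1)})$ at every block length, for every transform given by a quasigroup. This confirms an experimental observation of Gulcu, Ye, and Barg.
\end{abstract}

\noindent{\bfseries\itshape Index terms:} Polar code construction, Channel degrading, Greedy symbol merging, Quantization.

\section{Introduction}

To construct a polar code \cite{arikan} of length $N=2^n$, one has to evaluate $N$ subchannels whose output alphabets are exponentially large. Tal and Vardy \cite{tv} made this feasible by degrading each subchannel to at most $\mu$ outputs after every step of the recursion. The price is a loss of rate, which was estimated for binary channels in \cite{phtt}. Gulcu, Ye, and Barg \cite{gyb} treated inputs of arbitrary size $q$. They proved that one degrading step loses $O(\mu^{-1/(q-1)})$, and hence that the whole construction loses $n\,O(\mu^{-1/(q-1)})$.

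The loss of a single step is now well understood. Tal \cite{tal} showed that it can be of order $\mu^{-2/(q-1)}$, and Kartowsky and Tal \cite{kt} proved that greedy merging attains this order, with a constant of order $q^3$. Following Bhatt et al.\ \cite{bnop}, Ordentlich and Tal \cite{ot} obtained the bound $64(q-1)\lfloor\mu^{1/(q-1)}\rfloor^{-2}$. The dependence on $q$ is sharpened further by the divergence coverings of the simplex due to Tang \cite{tang} and Compton et al.\ \cite{clmqz}. All these results are transferred to the code construction by summing over the steps. Even with an absolute constant in the one-step bound, this requires $\mu=(Cn/\epsilon)^{(q-1)/2}$ for a total loss $\epsilon$.

The experiments reported in \cite[Remark III.4]{gyb} suggest that the losses do not accumulate in this way. There is also some theoretical evidence. For symmetric binary-input channels, a fixed $\mu$ suffices for a fixed gap to capacity \cite{tv}, and Hassani and Urbanke \cite{hu} showed that polynomially many quantization levels in $1/\epsilon$ suffice; see also \cite{it}. For prime $q$ one may stop quantizing after $O_q(\log\mu)$ steps and invoke the polynomial speed of polarization \cite{gv}, which replaces $n$ by $O_q(\log\mu)$. None of these arguments matches the lower bound.

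In this paper we determine the loss of the whole construction. For all the transforms implemented in \cite{gyb}, we show that the smallest $\mu$ that guarantees a loss of at most $\epsilon\le 1$, for all channels and all lengths, satisfies
\[
\Big(\frac1{512\,\epsilon}\Big)^{(q-1)/2}\le\mu\le\Big(\frac C\epsilon\Big)^{(q-1)/2}
\]
with an absolute constant $C$ (Theorem \ref{thm:main}). The new part is the upper bound. Its proof has to deal with the fact that the number of steps needed for polarization can grow with $q$, so that it is not enough to charge each unpolarized subchannel the worst-case loss. We also prove that greedy mass merging has total loss $O_q(\mu^{-2/(q-1)})$ for every quasigroup transform (Theorem \ref{thm:greedy}). Both results include the case of multilevel polarization.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:step} defines and analyzes the new degrading function. The loss over the whole recursion is estimated in Section \ref{sec:total}. Section \ref{sec:greedy} treats greedy merging and the error probability of the resulting codes. One computational proof is placed in the Appendix.

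\section{Preliminaries on Polarization and Degrading}\label{sec:prelim}

Logarithms are natural, and $C$ denotes constants that may change from line to line. They are absolute unless stated otherwise.

Let $|\sX|=q\ge2$. A \emph{source} $W$ is the joint distribution of a pair $(X,Y)$, where $X\in\sX$ and $Y$ takes finitely many values. A \emph{channel} is identified with the source obtained from the uniform input, and $I(W)=I(X;Y)$ is its symmetric capacity. We write $\pi_y=\Pr(Y=y)$ and $p_y=P_{X|Y=y}$. For a function $f$ on the probability simplex, put $f(W)=\sum_y\pi_yf(p_y)$. \emph{Merging} means replacing $Y$ by a function of $Y$. It does not increase $f(W)$ if $f$ is convex. Merging a set $Z$ of outputs into one symbol decreases $I(W)$ by
\begin{equation}\label{eq:cost}
\min_c\sum_{y\in Z}\pi_yD(p_y\|c),
\end{equation}
where $c$ ranges over the distributions on $\sX$.

Let $\circ$ be a quasigroup operation on $\sX$, meaning that any two of $x,x',x\circ x'$ determine the third. Take independent copies $(X_1,Y_1),(X_2,Y_2)$ of $W$, and put $U=X_1\circ X_2$. Then $W^-$ has input $U$ and output $(Y_1,Y_2)$, while $W^+$ has input $X_2$ and output $(Y_1,Y_2,U)$. For channels, $I(W^-)+I(W^+)=2I(W)$. The posteriors of $W^-$ have the form
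\[
(p\circ p')(u)=\sum_{x\circ x'=u}p(x)p'(x').
\]

\begin{definition}
The operation is \emph{admissible} if $\sX$ is an abelian group and $x\circ x'=x+\psi(x')$, where $\psi$ is a permutation with the following property. For every subgroup $G$, either $\psi$ maps cosets of $G$ to cosets of $G$, or $|\psi(B)\cap B'|\le\frac23|G|$ for all cosets $B,B'$.
\end{definition}

Every automorphism $\psi$ has this property, because $\psi(B)\cap B'$ is empty or is a coset of $\psi(G)\cap G$. This covers Ar{\i}kan's transform and the finite field transform of \cite{mt}. The permutation of ${\mathbb Z}_q$ used in \cite{sas} sends $0$ to $\lfloor q/2\rfloor$, sends $x$ to $x-1$ for $1\le x\le\lfloor q/2\rfloor$, and fixes the other points. Let $B$ be a coset of a proper subgroup $G$ of order $s\ge2$. Counting the points of $B$ in the two halves of ${\mathbb Z}_q$, we see that $\psi(B)$ has at least $\lfloor s/2\rfloor\ge s/3$ points in each of the cosets $B-1$ and $B$. (If $B=G$ and $s$ is even, one of the latter is $\psi(0)$.) So this transform is admissible as well.

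The construction scheme of \cite{tv,gyb} is as follows. The function \texttt{degrade} is a deterministic merging to at most $\mu$ outputs, and it may use the parent channel $T_{j-1}$ and the sign $s_j$.

\begin{algorithm}[H]
\caption{Approximation of a subchannel}\label{alg:main}
\textbf{input:} channel $W$, bound $\mu$, the signs $s_1,\dots,s_n\in\{+,-\}$ that specify the subchannel $W_N^{(i)}$.
\begin{algorithmic}
\State $T_0\gets\texttt{degrade}(W)$
\For{$j=1,\dots,n$}
\State $T_j\gets\texttt{degrade}(T_{j-1}^{s_j})$
\EndFor
\State \textbf{return} $T_N^{(i)}=T_n$
\end{algorithmic}
\end{algorithm}

Let the signs be independent and uniform. Put $\lambda_0=I(W)-I(T_0)$ and $\lambda_j=I(T_{j-1}^{s_j})-I(T_j)$. The \emph{rate loss} is
\[
\Lambda_n=\frac1N\sum_i\big(I(W_N^{(i)})-I(T_N^{(i)})\big)=\sum_{j=0}^n\E\lambda_j .
\]

Next we describe the extremal channels, using a variant of a notion from \cite{nt}. For a partition $\cP$ of $\sX$, let $\cP\circ\cP=\{B\circ B':B,B'\in\cP\}$.

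\begin{definition}
A partition $\cP$ is \emph{stable} if the families $\cP_0=\cP$, $\cP_{i+1}=\cP_i\circ\cP_i$ are all partitions of $\sX$ into blocks of one and the same size.
\end{definition}

The two trivial partitions are stable. For blocks of a stable partition, comparing sizes gives
\begin{equation}\label{eq:blocks}
B\circ B'=x\circ B'=B\circ x'\qquad(x\in B,\ x'\in B').
\end{equation}
For an admissible operation, \eqref{eq:blocks} shows that $B$ is invariant under the subgroup generated by $\psi(B')-\psi(B')$. This subgroup has at least $|B|$ elements, so $B$ and $\psi(B')$ are cosets of it. Thus the stable partitions are exactly the coset partitions preserved by $\psi$, and there are at most $2^{q-1}$ of them.

Given $\cP$ and a distribution $p$, let $B(p)$ be a block of largest mass. Let $p^\flat$ be obtained by averaging $p$ within each block, and let $u_B$ be the uniform distribution on $B$. Put $\eta(t)=t\ln(e/t)$ on $[0,1]$ and $\eta(t)=1$ for $t>1$. Define
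\[
\theta(p)=1-p(B(p)),\qquad h(p)=\eta(\theta(p)),\qquad g(p)=\|p-p^\flat\|_1 .
\]
The functions $\theta\le h$ are concave, $g$ is convex, and
\begin{equation}\label{eq:near}
\|p-u_{B(p)}\|_1\le g(p)+2\theta(p).
\end{equation}
Let $\ell(t)=\max\{2,\ln(1/t)\}$, $\phi(t)=1/\ell(t)$ and $\omega(t)=t\,\ell(t)^{1/3}$, with $\phi(0)=\omega(0)=0$. The functions $\eta,\phi,\omega$ are nondecreasing. They are subadditive, because their ratios to $t$ are nonincreasing. We measure the distance to the extremal channels in two ways:
\[
d(W)=\min_{\cP}\{\theta(W)+g(W)\},\qquad \Phi(W)=\min_{\cP}\{\phi(h(W))+16\,\phi(g(W))\},
\]
where the minima are over stable partitions. For two sources on the same alphabets, $|d(W)-d(W')|\le3\|W-W'\|_1$. Indeed, as functions of the joint distribution, $\theta(W)$ is $1$-Lipschitz and $g(W)$ is $2$-Lipschitz.

The following convention is used for one step of the recursion. Let $\cP$ attain $\Phi(T)$, with ties broken by a fixed rule. The parameters of $T$, of $T^+$ and of the mergings of $T^+$ refer to $\cP$. Those of $T^-$ and of its mergings refer to $\cP\circ\cP$.

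\section{Channel Degradation on Lattices}\label{sec:step}

We quantize the vector $\sqrt p$ on a cubic lattice whose step depends on the output symbol. Say that $p$ lies in the \emph{ball} $(v,r)$ if $\|\sqrt p-v\|_2\le r$. Recall that $\|\sqrt p-\sqrt{p'}\|_2^2\le\|p-p'\|_1$. For $0<\xi\le1$ and $r>0$, define the \emph{label}
\[
k_r(p)=\big\lceil\sqrt p/a\big\rceil\in{\mathbb Z}^q,\qquad a=r\sqrt{\xi/(2q)},
\]
where the operations are coordinatewise. The first lemma is an explicit divergence covering of a Hellinger ball; compare \cite{tang,clmqz}.

\begin{lemma}\label{lem:lattice}
(a) For each label there is a distribution $c$ such that $D(p\|c)\le\xi r^2$ for all $p$ with this label.

(b) The distributions in a ball $(v,r)$ have at most $(120/\sqrt\xi)^{q-1}$ different labels.
\end{lemma}
\begin{proof}
(a) Let $w=ak_r(p)$ and $c_x=w_x^2/\|w\|_2^2$. For $z\ge1$ we have $z^2-1-2\ln z\le2(z-1)^2$, since the difference vanishes at $z=1$ and has derivative $2(z-1)^2/z$. Using this with $z=w_x/\sqrt{p_x}$, together with $\ln\|w\|_2^2\le\|w\|_2^2-1$, we get
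\[
D(p\|c)\le\sum_x\Big(p_x\ln\frac{p_x}{w_x^2}-p_x+w_x^2\Big)\le2\sum_x(w_x-\sqrt{p_x})^2\le2qa^2=\xi r^2 .
\]

(b) Two different labels cannot differ by a multiple of the all-one vector, since otherwise one distribution would exceed the other in every coordinate. The vector $k_r(p)-\lceil v/a\rceil$ has $\ell_1$ norm at most $R=q(1+\sqrt{2/\xi})$. Subtract its coordinate of least modulus from all its coordinates. The result determines the label, has a zero coordinate, and has norm at most $2R$. The number of such integer vectors is at most
\[
q\,2^{q-1}\binom{\lfloor2R\rfloor+q-1}{q-1}\le\Big(4e\Big(1+\frac{2R}{q-1}\Big)\Big)^{q-1}\le\Big(\frac{120}{\sqrt\xi}\Big)^{q-1}.\qedhere
\]
\end{proof}

We can therefore afford $C^q$ balls, and we want their radii to be small. Let $p_{(1)}\ge\dots\ge p_{(q)}$ be the entries of $p$, and define
\[
b(p)=p_{(1)},\qquad m(p)=\max_{1\le k\le q}q\,p_{(k)}e^{-\sqrt{q/k}} .
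\]
Roughly speaking, $m(p)$ is the mass that $p$ spreads over a constant fraction of $\sX$. Since $p_{(k)}\le1/k$ and $p_{(1)}\ge1/q$, we have $e^{-\sqrt q}\le m(p)\le1$. Let $\langle z\rangle$ be the least integer power of $2$ that is at least $z$. The next lemma uses Maurey's sampling argument \cite{pisier}.

\begin{lemma}\label{lem:balls}
There is a family of at most $C^q$ balls such that for all distributions $p,p'$,

(a) $p$ lies in a ball of the family with $r^2=\langle m(p)\rangle$;

(b) $p\circ p'$ lies in a ball of the family with $r^2=\langle4m(p)b(p')+4m(p')b(p)\rangle$.
\end{lemma}
\begin{proof}
Put $\gamma=\langle m(p)\rangle/q\le1/q$. Round each $p_x$ at random to one of the two nearest multiples of $\gamma$, independently and without bias. Call the result $\hat p=\gamma z$, and note that $\operatorname{Var}\hat p_x\le\gamma p_x$.

Since $p_{(k)}/\gamma\le e^{\sqrt{q/k}}$, every possible $z$ satisfies
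\[
\sum_x\ln(1+z_x)\le\sum_{k=1}^q\big(1+\sqrt{q/k}\big)\le3q .
\]
The number of nonnegative integer vectors with this property is at most $e^{6q}\sum_z\prod_x(1+z_x)^{-2}=e^{6q}(\pi^2/6)^q$. The step $\gamma$ and the radii in the statement take $O(q)$ values. Hence there are at most $C^q$ balls with these radii and with centers of the form $\sqrt{\hat p}$ or $\sqrt{\hat p\circ\hat p'}$.

We have $\E\|\sqrt{\hat p}-\sqrt p\|_2^2\le\sum_{x:p_x>0}\operatorname{Var}(\hat p_x)/p_x\le q\gamma$, which proves (a).

For (b), round $p'$ independently, with its own step $\gamma'$. Then $(\hat p\circ\hat p')(u)$ has mean $(p\circ p')(u)$. Because $\circ$ is a quasigroup operation, it is a sum of independent terms $\hat p(x)\hat p'(x')$. The variance of such a term is at most $p(x)p'(x')\big(\gamma b(p')+\gamma'b(p)+\gamma\gamma'\big)$, and $\gamma'\le b(p')$. As in (a), we obtain
\[
\E\big\|\sqrt{\hat p\circ\hat p'}-\sqrt{p\circ p'}\big\|_2^2\le2q\big(\gamma b(p')+\gamma'b(p)\big)\le4m(p)b(p')+4m(p')b(p).\qedhere
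\]
\end{proof}

The degrading function does not need to find the centers of the balls. It uses only their radii.

\begin{algorithm}[H]
\caption{The \texttt{degrade} function with accuracy $\xi$}\label{alg:deg}
\textbf{input:} $V=T^+$ or $V=T^-$.
\begin{algorithmic}
\State $t\gets h(V)+g(V)$; \textbf{if} $t=0$, merge equal posteriors and \textbf{return}
\For{each output $y$ of $V$}
\State take $r_y^2$ from Lemma \ref{lem:balls}(a) if $V=T^+$, and from Lemma \ref{lem:balls}(b) if $V=T^-$
\State \textbf{if} $\|p_y-u_{B(p_y)}\|_1\le\sqrt t<r_y^2$ \textbf{then} $r_y^2\gets\sqrt t$
\State \textbf{if} $h(p_y)\le t$ \textbf{then} $c_y\gets9$ \textbf{else} $c_y\gets$ the integer $c$ with $\ell(t)^{c/3}\le\ln(e/\theta(p_y))<\ell(t)^{(c+1)/3}$
\EndFor
\State merge the outputs that have the same $\big(B(p_y),\,c_y,\,r_y,\,k_{r_y}(p_y)\big)$
\end{algorithmic}
\end{algorithm}

In the initial call $\texttt{degrade}(W)$ we merge the outputs with equal labels $k_1(p_y)$. Every distribution lies in the ball $(0,1)$, so Lemma \ref{lem:lattice} applies and $\lambda_0\le\xi$.

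\begin{lemma}\label{lem:step}
The channel $Q$ returned by Algorithm \ref{alg:deg} has at most $(C/\xi)^{(q-1)/2}$ outputs. Moreover,
\begin{equation}\label{eq:global}
I(V)-I(Q)\le\begin{cases}2\xi\,m(T^+)&\text{if }V=T^+,\\ 16\xi\,m(T)\,b(T)&\text{if }V=T^-,\end{cases}
\end{equation}
and, with $A=17$ and $t=h(V)+g(V)$,
\begin{equation}\label{eq:H}
I(V)-I(Q)\le A\xi\sqrt t,\qquad h(Q)\le A\,\omega(t).
\end{equation}
\end{lemma}
\begin{proof}
If $t=0$, all posteriors have the form $u_B$ and the claims are clear. Let $t>0$ and $\ell=\ell(t)$.

If $h(p_y)>t$, then $\eta(\theta)\le2\sqrt\theta$ gives $\ln(e/\theta(p_y))<\ln(4e)+2\ell\le\ell^3$. So $c_y$ takes at most ten values. Each $p_y$ lies in a ball of radius $r_y$ that either belongs to the family of Lemma \ref{lem:balls} or is one of the balls $(\sqrt{u_B},t^{1/4})$. By Lemma \ref{lem:lattice}(b), $Q$ has at most $10q(C^q+q)(120/\sqrt\xi)^{q-1}$ outputs, which is a bound of the required form.

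By \eqref{eq:cost} and Lemma \ref{lem:lattice}(a), the loss is at most $\xi\,\E r_Y^2$. This gives \eqref{eq:global}. By \eqref{eq:near} and Markov's inequality, $r_Y^2\le\sqrt t$ outside an event of probability at most $2\sqrt t$. Since always $r_Y^2\le8$, the first inequality in \eqref{eq:H} follows.

Merged outputs share the block $B(p_y)$, so the new value of $\theta$ is the weighted mean of the old ones. If $c_y=9$, the new value of $h$ is therefore at most $t$. Otherwise it is at most $\ell^{1/3}$ times the weighted mean of the old values of $h$. Hence $h(Q)\le t+\ell^{1/3}h(V)\le2\omega(t)$.
\end{proof}

\section{The Rate Loss of the Whole Recursion}\label{sec:total}

We first show that the neighborhoods of the extremal channels attract the process $T_j$ in spite of the degrading. Then we bound the loss incurred before such a neighborhood is reached.

The first lemma is proved in the Appendix. Its logarithmic gain is a form of the ``suction at the ends'' of \cite{bgnrs}.

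\begin{lemma}\label{lem:rec}
Let $h=h(T)\le e^{-2}$ and $g=g(T)$. Then
\[
h(T^-)\le2h,\qquad g(T^-)\le g^2,\qquad h(T^+)\le12h/\ell(h),\qquad g(T^+)\le4g .
\]
\end{lemma}

\begin{lemma}\label{lem:stable}
For every $A\ge1$ there is $d_0\in(0,1)$, depending only on $A$, with the following property. Let a degrading function satisfy \eqref{eq:H}, and let $\sigma=\min\{j\ge0:d(T_j)\le d_0\}$. If $\E\sum_{j=1}^\sigma\lambda_j\le\Gamma$ for every starting channel $T_0$, then
\[
\E\sum_{j\ge1}\lambda_j\le2\Gamma+6A\xi .
\]
\end{lemma}
\begin{proof}
Suppose that $\Phi(T)<\phi_0$, where $\phi_0\in(0,1)$ is small in terms of $A$. Let $h,g$ be the parameters of $T$, and let $L=\ln(1/h)$. Terms involving $L$ are omitted if $h=0$. Let $Q^\pm$ be the degraded versions of $T^\pm$. By Lemma \ref{lem:rec}, \eqref{eq:H}, the subadditivity of $\omega$ and the convexity of $g$,
\begin{equation}\label{eq:rec}
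\begin{aligned}
h(Q^-)&\le A\omega(2h)+A\omega(g^2)\le hL^{0.4}+\sqrt g,& g(Q^-)&\le g^2,\\
h(Q^+)&\le A\omega(12h/L)+A\omega(4g)\le hL^{-0.6}+\sqrt g,\qquad& g(Q^+)&\le g^{0.9}.
\end{aligned}
\end{equation}
Since $\phi$ is subadditive and $\phi_0$ is small,
\begin{align}
\frac{\Phi(Q^-)+\Phi(Q^+)}2&\le\frac12\Big(\frac1{L-0.4\ln L}+\frac1{L+0.6\ln L}\Big)+\Big(2+8\Big(\frac12+\frac{10}9\Big)\Big)\phi(g)\nonumber\\
&\le\frac1L-\frac1{L^2}+15\phi(g)\le\Phi(T)-\sqrt{h+g}.\label{eq:drift}
\end{align}
Lemma \ref{lem:rec} also gives $t\le6(h+g)$, so the loss in either step is at most $3A\xi\sqrt{h+g}$.

By Jensen's inequality, $h(T)\le\eta(\theta(T))$. We can therefore choose $d_0$ so that $d(T)\le d_0$ implies $\Phi(T)\le\phi_0/2$. Divide the process into rounds. The first phase of a round lasts until $d(T_j)\le d_0$, and the second phase lasts from then until $\Phi(T_j)\ge\phi_0$.

By \eqref{eq:drift} and optional stopping, a second phase ends with probability at most $1/2$, and the expected sum of $\sqrt{h+g}$ over it is at most $\phi_0/2<1$. So the expected number of rounds is at most $2$. Given the past, each round has expected loss at most $\Gamma+3A\xi$.
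\end{proof}

Let $\kappa(p)=\|p\|_2^2$. This function is convex, and $1/q\le\kappa(W)\le1$. The next lemma says that a minus step decreases $\kappa$ by a constant factor unless the source is nearly extremal. It is a conditional analogue of Fournier's description of near-equality in Young's convolution inequality \cite{fournier}.

\begin{lemma}\label{lem:rigid}
Let $\circ$ be admissible, let $W$ be any source, and let $0<\delta\le10^{-4}$. If $\kappa(W^-)\ge(1-\delta)\kappa(W)$, then $d(W)\le9\sqrt\delta$.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa(W)$. Let $X,X'$ be conditionally independent samples from $p_Y$. Let $\nu$ and $\nu'$ be the distributions of $X-X'$ and $\psi(X')-\psi(X)$. By the Cauchy--Schwarz inequality, both are bounded by $\kappa$. Also $\kappa(W^-)=\sum_z\nu(z)\nu'(z)$. Define $\rho\ge0$ by
\[
\rho(z)^2=1-\frac{\nu(z)}\kappa=\frac1{2\kappa}\,\E\|p_Y-p_Y(\cdot+z)\|_2^2 .
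\]
The second expression shows that $\rho$ is even and subadditive. The hypothesis gives $\sum\nu'\rho^2\le\delta$. It also gives $(1-\delta)^2\kappa^2\le\sum\nu^2\sum\nu'^2\le\kappa\sum\nu^2$, whence $\sum\nu\rho^2\le2\delta$.

The set $S=\{\rho\le0.1\}$ thus satisfies $\kappa|S|\ge\nu(S)\ge0.98$. Suppose that $0.2<\rho(z)\le0.4$ for some $z$. Then $0.1<\rho\le0.5$ on $z+S$. So $z+S$ is disjoint from $S$ and has $\nu$-measure at least $0.75\kappa|S|>0.7$, which is impossible. It follows that $G=\{\rho\le0.2\}$ is a subgroup. It satisfies
\[
\nu(G^c)\le50\delta,\qquad\nu'(G^c)\le25\delta,\qquad\kappa|G|\le\sum_{z\in G}\nu(z)(1+2\rho(z)^2)\le1+4\delta .
\]

Consider the partition into cosets of $G$. Since $\nu(G)=\E\sum_Bp_Y(B)^2$, we have $\theta(W)\le\nu(G^c)\le50\delta$ and
\[
|G|\,\E\|p_Y-p_Y^\flat\|_2^2=\kappa|G|-\nu(G)\le54\delta .
\]
Applying Cauchy--Schwarz on the block $B(p_Y)$ and the triangle inequality outside it, we get $g(W)\le\sqrt{54\delta}+2\theta(W)$. Hence $\theta(W)+g(W)\le9\sqrt\delta$.

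It remains to check that this partition is stable. Let $\psi p$ be the image of $p$ under $\psi$. As above, $\E\,\theta(\psi p_Y)\le\nu'(G^c)\le25\delta$. Together with \eqref{eq:near}, this shows that some $y$ satisfies $\|p_y-u_B\|_1+\theta(\psi p_y)<1/3$, where $B=B(p_y)$. Then $|\psi(B)\cap B'|>\frac23|G|$ for some coset $B'$. By admissibility, $\psi$ maps cosets to cosets.
\end{proof}

In the rest of this section, $d_0$ is the absolute constant given by Lemma \ref{lem:stable} for $A=17$, and $\delta=\min\{10^{-4},(d_0/18)^2\}$. We now show that a channel that is expensive to degrade is taken close to an extremal one by a short run of minus steps.

\begin{lemma}\label{lem:run}
Let $\circ$ be admissible. Let $T_0$ be a merging of a channel $V$, and let $T_{j+1}$ be a merging of $T_j^-$ for all $j\ge0$. Then $\tau=\min\{j:d(T_j)\le d_0\}$ is finite, and $m(V)\le C2^{-\tau}$.
\end{lemma}
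\begin{proof}
Finiteness follows from Lemma \ref{lem:rigid} and the bound $\kappa\ge1/q$.

Let $K\ge2$ and $0<a\le1$. Call a source \emph{$(K,a)$-flat} if it equals $aF+(1-a)F'$, where $F,F'$ are sources and all the posteriors of $F$ are bounded by $K/q$. Merging preserves this property. Since $\|p\circ p'\|_\infty\le\min\{\|p\|_\infty,\|p'\|_\infty\}$, a minus step replaces $a$ by $1-(1-a)^2$. We claim that
\begin{equation}\label{eq:flat}
V\text{ is $(K,a)$-flat}\quad\Longrightarrow\quad a\le CK^C2^{-\tau}.
\end{equation}

Put $u=\lceil\delta^{-1}\ln K\rceil$, and let $j$ be the least integer with $a2^j\ge\ln(12\cdot2^u/d_0)$. Note that $j\ge1$. By the preceding remarks, $\|T_j-S_0\|_1\le2e^{-a2^j}$ for a source $S_0$ whose posteriors are bounded by $K/q$. Obtain $S_{i+1}$ from $S_i^-$ by the same merging map that takes $T_{j+i}^-$ to $T_{j+i+1}$. A minus step at most doubles the $\ell_1$ distance, and merging does not increase it. So
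\[
\|T_{j+i}-S_i\|_1\le2^{u+1}e^{-a2^j}\le d_0/6\qquad(i\le u).
\]
We have $\kappa(S_0)\le K/q$, $\kappa(S_u)\ge1/q$ and $(1-\delta)^u\le1/K$. Hence $\kappa(S_i^-)\ge(1-\delta)\kappa(S_i)$ for some $i<u$. Lemma \ref{lem:rigid} gives $d(S_i)\le d_0/2$, and so $d(T_{j+i})\le d_0$. Thus $a2^\tau\le a2^{j+u}\le2^{u+1}\ln(12\cdot2^u/d_0)$, which proves \eqref{eq:flat}.

For each output $y$ of $V$, let $k$ attain the maximum in the definition of $m(p_y)$. Put $K_y=q/k$ and $a_y=k\,(p_y)_{(k)}$, so that $m(p_y)=a_yK_ye^{-\sqrt{K_y}}$. The vector $p_y$ dominates $a_y$ times the uniform distribution on its $k$ largest coordinates. Therefore $V$ is $(K,a(K))$-flat whenever $a(K)=\sum_{y:K_y\le K}\pi_ya_y$ is positive. Grouping the outputs according to $K-1\le K_y<K$, we obtain
\[
m(V)\le\sum_{K=2}^\infty a(K)\,Ke^{-\sqrt{K-1}}\le C2^{-\tau}.\qedhere
\]
\end{proof}

We are ready for the main result.

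\begin{theorem}\label{thm:main}
(a) There is an absolute constant $C$ with the following property. Let $\circ$ be an admissible operation on an alphabet of any size $q\ge2$, let $0<\epsilon\le1$, and let $\mu\ge(C/\epsilon)^{(q-1)/2}$. Then Algorithms \ref{alg:main} and \ref{alg:deg}, with $\xi$ a suitable constant multiple of $\epsilon$, keep at most $\mu$ outputs and satisfy
\[
\Lambda_n\le\epsilon\qquad\text{for every channel $W$ and every $n$.}
\]
After the initial call, all the channels $T_N^{(i)}$ are computed in $O(Nq^2\mu^2\log\mu)$ operations on real numbers.

(b) For all $q\ge2$ and $\mu\ge1$ there is a channel $W$ such that, for every degrading function and every $n$,
\[
\Lambda_n\ge\frac1{512}\,\mu^{-2/(q-1)}.
\]
\end{theorem}
\begin{proof}
(a) We verify the hypothesis of Lemma \ref{lem:stable} with $\Gamma=C\xi$. Start from any channel $T_0$. Let $R_j$ be the number of consecutive minus signs at the end of $s_1,\dots,s_j$, with $R_0=0$. Let $\tau_j$ be the number of minus steps of the algorithm needed to go from $T_j$ to a channel with $d\le d_0$. It is a function of $T_j$. We claim that for every $k\ge0$,
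\begin{equation}\label{eq:disjoint}
\sum_{j\ge0}\E\big[2^{-\tau_j}\one\{j\le\sigma,\ R_j=k\}\big]\le1 .
\end{equation}
Indeed, the $j$th term is the probability of the event that $j\le\sigma$, $R_j=k$, and the next $\tau_j$ signs are all minuses. On this event $\sigma=j+\tau_j$ and $R_\sigma=k+\tau_j$, so $j=\sigma-R_\sigma+k$. The events are therefore disjoint.

If $s_j=+$, then $R_j=0$. By \eqref{eq:global} and Lemma \ref{lem:run} with $V=T_{j-1}^+$, we have $\lambda_j\le C\xi2^{-\tau_j}$. By \eqref{eq:disjoint}, the plus steps up to time $\sigma$ contribute at most $C\xi$ in expectation.

Now let $j<\sigma$ and $s_{j+1}=-$. By Lemma \ref{lem:rigid}, each of the $R_j$ minus steps that precede $T_j$ has multiplied $\kappa$ by at most $1-\delta$. Hence $b(T_j)\le\sqrt{\kappa(T_j)}\le(1-\delta)^{R_j/2}$. By \eqref{eq:global} and Lemma \ref{lem:run} with $V=T_j$,
\[
\lambda_{j+1}\le C\xi\,2^{-\tau_j}(1-\delta)^{R_j/2}.
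\]
By \eqref{eq:disjoint}, the minus steps contribute at most $C\xi\sum_{k\ge0}(1-\delta)^{k/2}$, which is again a constant multiple of $\xi$.

Lemma \ref{lem:stable} and the bound $\lambda_0\le\xi$ give $\Lambda_n\le C_0\xi$ with an absolute constant $C_0\ge1$. Take $\xi=\epsilon/C_0$. The bound on the number of outputs then follows from Lemma \ref{lem:step}.

There are fewer than $2N$ calls. Each call examines at most $2^{q-1}\le\mu$ partitions, at a cost of $O(q\mu)$ each. It then computes and sorts at most $q\mu^2$ labels of length $O(q)$. This gives the stated complexity.

(b) Let $v$ be uniform on the nonnegative part of the unit sphere in ${\mathbb R}^q$, and put $r=\frac18\mu^{-1/(q-1)}$. Let $w$ be a unit vector. The cone over the spherical cap $\{\|v-w\|_2\le r\}$ lies in a cylinder of radius $r$ and height $1$. The unit ball contains two cones of radius $1$ and height $1$ with a common base. Comparing volumes, the cap occupies at most a fraction $qr^{q-1}/2$ of the sphere. Hence
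\[
\Pr(\|v-w\|_2\le r)\le2^{q-1}qr^{q-1}\le(4r)^{q-1}\le1/(2\mu).
\]
Take a finite permutation-invariant $(r/2)$-net in the nonnegative part of the sphere. Let $Y$ be the net point nearest to $v$, with ties broken uniformly at random, and put $p_Y(x)=Y_x^2$. By symmetry $X$ is uniform, so this defines a channel $W$.

Consider a degraded channel with output $Z$ and posteriors $c_1,\dots,c_\mu$. With probability at least $1/2$, the point $Y$ is at distance at least $r/2$ from all the $\sqrt{c_z}$. Since $D(p\|c)\ge\|\sqrt p-\sqrt c\|_2^2$, we obtain $\Lambda_n\ge\lambda_0=\E D(p_Y\|c_Z)\ge r^2/8$.
\end{proof}

\begin{remark}
Part (b) follows the volume method of Tal \cite{tal}, whose constant is of order $1/q$. Lower bounds for Dirichlet-distributed posteriors, such as those used here, were studied in \cite{atp}. We include the proof to make the comparison self-contained. The two parts together show that, in the worst case, the whole infinite recursion costs at most an absolute constant times as much as its first step.
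\end{remark}

\section{Greedy Mass Merging}\label{sec:greedy}

In this section $\circ$ is any quasigroup operation, and the constants $C$ depend on $q$. The function \texttt{degrade} repeatedly merges a pair of outputs with the smallest loss, until at most $\mu$ outputs remain. We first replace Lemma \ref{lem:rigid} by a compactness argument, of the kind used in \cite{nasser}.

\begin{lemma}\label{lem:compact}
For every $d_0>0$ there is $R=R(q,d_0)$ with the following property. If $T_0$ is a channel and $T_{j+1}$ is a merging of $T_j^-$ for all $j$, then $d(T_j)\le d_0$ for some $j\le R$.
\end{lemma}
\begin{proof}
View a channel as the distribution of $p_Y$, and allow all probability measures on the simplex whose mean is uniform. This set is weakly compact, and $\kappa$, $d$ and the minus transform are continuous on it.

The vector $p\circ p'$ is a convex combination of permutations of $p$, and also of permutations of $p'$. So $\kappa(p\circ p')\le\min\{\kappa(p),\kappa(p')\}$. Suppose that $\kappa(W^-)=\kappa(W)$. Then $\kappa(p\circ p')=\kappa(p)=\kappa(p')$ for all $p,p'$ in the support of $W$. By strict convexity, the permuted vectors in each combination coincide. Let $B,B'$ be the supports of $p,p'$. It follows that
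\[
(p\circ p')(x\circ x')=p(x)=p'(x')\qquad(x\in B,\ x'\in B'),
\]
and that \eqref{eq:blocks} holds. Thus $p=u_B$, $p'=u_{B'}$ and $p\circ p'=u_{B\circ B'}$, and the three sets have equal size. If two such supports $B,B''$ share a point $x$, then $B\circ x'=x\circ B'=B''\circ x'$, so $B=B''$. The supports cover $\sX$ because the mean is uniform. Hence they form a partition into equal blocks.

Let $r$ exceed the number of partitions of $\sX$, and let $W^{(r)}$ be the result of $r$ minus steps without merging. If $\kappa(W^{(r)})=\kappa(W)$, the argument above gives partitions $\cP_0,\dots,\cP_{r-1}$ with a common block size and $\cP_{i+1}=\cP_i\circ\cP_i$. Two of them coincide, so $\cP_0$ is stable and $d(W)=0$.

By compactness, $\kappa(W^{(r)})\le\kappa(W)-c$ on the set $\{d\ge d_0\}$, for some $c>0$. There are finitely many operations on $\sX$, so $c$ can be taken to depend only on $q$ and $d_0$. Since $T_{j+r}$ is a merging of $T_j^{(r)}$, we may take $R=r\lceil1/c\rceil$.
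\end{proof}

It remains to show that greedy merging satisfies \eqref{eq:H}. We use the pigeonhole argument of \cite{gyb,kt}, together with a doubly logarithmic scale as in \cite{bnop}.

\begin{lemma}\label{lem:greedy}
There are $\mu_0$ and $A$, depending only on $q$, such that for $\mu\ge\mu_0$ greedy merging satisfies \eqref{eq:H} with $\xi=\mu^{-2/(q-1)}$, for every channel $V$ and every stable partition.
\end{lemma}
\begin{proof}
If $t=0$, there are at most $q$ distinct posteriors and nothing is lost. Let $t>0$ and $\ell=\ell(t)$.

Let $\alpha(p)$ be the entropy of the vector of block masses, and let $\beta(p)=D(p\|p^\flat)$. The entropy of $p$ equals $\alpha(p)-\beta(p)$ plus a constant. So the loss of a merge is the increase of $\alpha$ plus the decrease of $\beta$, and both terms are nonnegative. We have $\alpha\ge\theta$ and $\alpha\ge\theta\ln(1/\theta)$. Combining this with Fano's inequality and with $|p-p^\flat|\le qp^\flat$, we get
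\[
h/2\le\alpha\le Ch,\qquad\beta\le qg .
\]
Let $\Delta$ denote $t$ plus the loss incurred so far. At every moment, the current channel has $\alpha\le C\Delta$ and $\beta+g\le Ct$.

Divide the merges into stages. A stage that starts with $M>\mu$ outputs consists of $\min\{\lceil M/10\rceil,M-\mu\}$ merges. By Markov's inequality, at its start at least $M/2$ outputs satisfy
\begin{equation}\label{eq:light}
\pi_y\le C/M,\qquad\pi_y\alpha(p_y)\le C\Delta/M,\qquad\pi_y(\beta(p_y)+g(p_y))\le Ct/M .
\end{equation}
Call them \emph{light}. Before each merge of the stage, more than $M/4$ light outputs are still untouched. Suppose that we color the light outputs with at most $M/4$ colors, so that any two of the same color can be merged with loss at most $\Gamma'/M$. Then the greedy choice loses at most $\Gamma'$ in the whole stage. We use two colorings, depending on a large constant $C_1=C_1(q)$.

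\emph{Stages with $M\ge C_1\ell$.} Let $r_y^2$ be the least number $2^it$, $i\ge0$, that is at least $\|p_y-u_{B(p_y)}\|_1$. It takes at most $C\ell$ values. By \eqref{eq:near} and \eqref{eq:light}, $\pi_yr_y^2\le C\Delta/M$. Color $y$ by $(B(p_y),r_y,k_{r_y}(p_y))$, where the label is computed with accuracy $\zeta=(C_1\ell/M)^{2/(q-1)}\le1$.

By Lemma \ref{lem:lattice}, there are at most $M/4$ colors if $C_1$ is large, and the stage multiplies $\Delta$ by at most $1+C\zeta$. The values of $M$ decrease geometrically, so the sum of $\zeta$ over these stages is at most $C\min\{1,(\ell/\mu)^{2/(q-1)}\}$. Their total loss is therefore at most
\begin{equation}\label{eq:large}
Ct\min\{1,(\ell/\mu)^{2/(q-1)}\}.
\end{equation}

\emph{Stages with $M<C_1\ell$.} Let $k=\lfloor(M/4q)^{1/q}\rfloor-1$. If $\mu_0$ is large, then $k\ge M^{1/q}/C$. The color of $y$ records $B(p_y)$, the integer $\lfloor k\theta(p_y)\rfloor$, and a class for the mass $z\le1/2$ of each other block. One class is $z\le t^2$. If $z>t^2$, then $1\le\log_2(1/z)<\ell^3$, and the class is the integer $i<k$ for which $\ell^{3i/k}\le\log_2(1/z)<\ell^{3(i+1)/k}$. There are at most $q(k+1)^q\le M/4$ colors.

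Merge two outputs $y,y'$ of the same color. The decrease of $\beta$ is at most $Ct/M$ by \eqref{eq:light}. The increase of $\alpha$ is the sum, over the blocks, of the Jensen gaps of the function $f(z)=z\ln(1/z)$. We bound these gaps as follows.
\begin{itemize}
\item For a block in the class $z\le t^2$, the gap is at most $(\pi_y+\pi_{y'})t$, because $f(z)\le\sqrt z$.
\item For a block in class $i$, with masses $z$ and $z'$, it is at most $(\ell^{3/k}-1)(\pi_yf(z)+\pi_{y'}f(z'))$.
\item For the block $B(p_y)$, the two masses are at least $1/q$ and differ by at most $1/k$. Since $|f''|\le q$ in this range, the gap is at most $(q/k)(\pi_y\theta(p_y)+\pi_{y'}\theta(p_{y'}))$.
\end{itemize}
Since $1/k\le\ell^{3/k}-1$, the stage replaces $\Delta$ by at most
\[
\Delta+C(\ell^{3/k}-1)\Delta+Ct\le\ell^{3C/k}\Delta+Ct .
\]
There are at most $C\ln\ell$ such stages, and the sum of $1/k$ over them is at most $C\mu^{-1/q}$. Taking \eqref{eq:large} into account, at the end we have
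\[
\Delta\le Ct(\ln\ell)\,\ell^{C\mu^{-1/q}}\le C\omega(t)
\]
if $\mu_0$ is large. This gives $h(Q)\le2\alpha(Q)\le C\omega(t)$.

If $\mu\ge C_1\ell$, only stages of the first kind occur, and the loss is at most $C\xi t\ell^2$ by \eqref{eq:large}. Otherwise $1\le C\xi\ell^2$, and the loss is at most $C\omega(t)\le C\xi t\ell^3$. Since $t\le3$, both bounds are at most $C\xi\sqrt t$.
\end{proof}

\begin{theorem}\label{thm:greedy}
For every $q\ge2$ there is a constant $C_q$ such that Algorithm \ref{alg:main} with greedy merging satisfies
\[
\Lambda_n\le C_q\,\mu^{-2/(q-1)}
\]
for every quasigroup operation on $\sX$, every channel $W$, and all $\mu\ge1$, $n\ge0$.
\end{theorem}
\begin{proof}
For $\mu<\mu_0$ it is enough to note that $\Lambda_n\le\ln q$. Let $\mu\ge\mu_0$. Since $t\le3$, Lemma \ref{lem:greedy} gives $\lambda_j\le2A\xi$ for all $j\ge0$, which is the one-step bound of \cite{kt}. Take $d_0$ from Lemma \ref{lem:stable} and $R$ from Lemma \ref{lem:compact}. The time $\sigma$ is no later than the end of the first run of $R$ minus signs, so $\E\sigma\le R2^R$. Now apply Lemma \ref{lem:stable} with $\Gamma=2A\xi R2^R$.
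\end{proof}

\begin{remark}
Theorem \ref{thm:greedy} replaces the estimate $n\,O(\mu^{-1/(q-1)})$ of \cite[Prop.~3]{gyb}, and the estimate $n\,O(\mu^{-2/(q-1)})$ that follows from \cite{kt}. By Theorem \ref{thm:main}(b), its order in $\mu$ and $n$ cannot be improved.
\end{remark}

Finally, we check that the degraded channels polarize fast enough to specify reliable codes while $\mu$ stays fixed.

\begin{proposition}
Fix $W$ and $\mu$, in the setting of Theorem \ref{thm:main}(a) or of Theorem \ref{thm:greedy} with $\mu\ge\mu_0$. For a suitable choice of frozen values, the channels $T_N^{(i)}$ determine polar codes of rate at least $I(W)-\Lambda_n-o(1)$, as $n\to\infty$, whose average block error probability under successive cancellation decoding is at most $1/N$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:compact}, the first phases in the proof of Lemma \ref{lem:stable} are almost surely finite. So almost surely some second phase never ends. Along it, the parameters $h_j,g_j$ of $T_j$ tend to $0$, because $\sum_j\sqrt{h_j+g_j}<\infty$.

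For a given channel, $h+g$ cannot be small, in terms of $q$, for two different partitions. Indeed, by \eqref{eq:near} the two blocks $B(p_Y)$ would coincide with probability close to $1$, while each block occurs with probability close to $1/|\cP|$. So from some time on, the partition attaining $\Phi(T_j)$ is the one inherited from $T_{j-1}$, and \eqref{eq:rec} holds along the path.

Since $2\cdot0.9>1$, the law of large numbers shows that $\ln(1/g_j)$ grows exponentially. Put $F_j=L_j/\ln L_j$, where $L_j=\ln(1/h_j)$. By \eqref{eq:rec}, for large $j$,
\[
F_{j+1}\ge\min\{F_j+c_{j+1},\,j+1\},
\]
where $c_j=0.55$ if $s_j=+$ and $c_j=-0.45$ if $s_j=-$. Hence $F_j\ge c_1+\dots+c_j-O(1)$, and so $L_j/j\to\infty$. Let $\cP_n$ be the partition of $T_n$. We conclude that, almost surely, $\theta(T_n)\le N^{-2}$ for all large $n$ and $I(T_n)-\ln|\cP_n|\to0$.

For each $i$ with $\theta(T_N^{(i)})\le N^{-2}$, use the block that contains the $i$th input symbol to carry information, and freeze the position of the symbol within the block. Freeze all the other input symbols. The rate is $\E I(T_n)-o(1)=I(W)-\Lambda_n-o(1)$. With uniformly random frozen values all the inputs are uniform. Since $T_N^{(i)}$ is a merging of $W_N^{(i)}$, the union bound gives error probability at most $N\cdot N^{-2}$. Some choice of the frozen values does at least as well.
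\end{proof}

\section{Conclusion}

We have shown that the rate loss of the degrading construction of polar codes does not grow with the block length. For admissible transforms, the number of output symbols needed for a loss $\epsilon\le1$ is $(\Theta(1)/\epsilon)^{(q-1)/2}$, with absolute constants. Greedy merging attains the optimal power of $\mu$ for all quasigroups.

The constant in Theorem \ref{thm:main}(a) is very large, and we have not tried to reduce it. The constant $C_q$ in Theorem \ref{thm:greedy} relies on compactness. We do not know whether an absolute constant is attainable for all quasigroups, and we have not treated polarizing operations that are not quasigroup operations.

\section*{Appendix: Proof of Lemma \ref{lem:rec}}

Condition on $(Y_1,Y_2)$. Let $p_1,p_2$ be the posteriors, and put $B_i=B(p_i)$ and $\theta_i=\theta(p_i)$. By \eqref{eq:blocks}, the blocks of any two of $X_1,X_2,U$ determine the block of the third.

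\emph{(a) The minus step.} We have $U\in B_1\circ B_2$ with probability at least $1-\theta_1-\theta_2$. Since $\eta$ is subadditive, $h(T^-)\le2h$.

By \eqref{eq:blocks}, the product of two vectors under $\circ$ is constant on blocks whenever one of the factors is. Therefore $p_1\circ p_2$ differs from $(p_1-p_1^\flat)\circ(p_2-p_2^\flat)$ by a vector that is constant on blocks. The latter product sums to zero on every block. Hence $g(p_1\circ p_2)\le g(p_1)g(p_2)$, and $g(T^-)\le g^2$.

\emph{(b) The plus step.} The distribution of $(U,X_2)$ is the image of $p_1\otimes p_2$ under a bijection. For each value of $U$, the image of $p_1^\flat\otimes p_2^\flat$ is constant on the blocks of $X_2$. Averaging over blocks is a contraction in $\ell_1$, so the conditional contribution to $g(T^+)$ is at most
\[
2\|p_1\otimes p_2-p_1^\flat\otimes p_2^\flat\|_1\le2g(p_1)+2g(p_2).
\]
Thus $g(T^+)\le4g$.

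For the last inequality we may assume that $h>0$. Let $\vartheta$ be the value of $\theta$ at the posterior of $X_2$ given $U$. Let $\theta_*$ and $\theta^*$ be the smaller and the larger of $\theta_1,\theta_2$, and let $J$ be the event $U\in B_1\circ B_2$.

On $J$, the event $X_2\notin B_2$ implies $X_1\notin B_1$. So $\E[\vartheta\one_J]\le\theta_1\theta_2$, and by Jensen's inequality
\[
\E[\eta(\vartheta)\one_J]\le\eta(\theta_1\theta_2)\le\eta(\theta_1)\eta(\theta_2).
\]
The average of the right-hand side over $(Y_1,Y_2)$ is $h^2$.

Next, $\Pr(J^c)\le2\theta^*$. Given $U$, the block of $X_2$ can be guessed from either $B_1$ or $B_2$, so $\E\vartheta\le\theta_*$. The function $z\ln(es/z)$ is increasing in $s$, and it is increasing in $z$ for $z\le s$. Jensen's inequality therefore gives
\[
\E[\eta(\vartheta)\one_{J^c}]\le\theta_*\ln\frac{2e\theta^*}{\theta_*}\le\min\{2\theta^*,\,2\eta(\theta_*)\}.
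\]
Put $L=\ln(1/h)=\ell(h)$. If $\theta^*\le\sqrt h$, then $2\theta^*\le4(\eta(\theta_1)+\eta(\theta_2))/L$, and the average of this bound is $8h/L$. If $\theta^*>\sqrt h$, we use
\[
2\eta(\theta_*)\le2\eta(\theta_1)\one\{\theta_2>\sqrt h\}+2\eta(\theta_2)\one\{\theta_1>\sqrt h\}.
\]
By independence and Markov's inequality, its average is at most $4h^{3/2}$. Finally, $hL\le1$ and $4\sqrt h\,L\le3$, so
\[
h(T^+)\le h^2+8h/L+4h^{3/2}\le12h/L .
\]
This completes the proof.

\end{document}
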